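# Kollár-type vanishing for singular Nakano semipositive vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao proved a vanishing theorem for $R^qf_*(K_X\otimes E)\otimes F$, where $f:X\to Y$ is a surjection of compact Kähler manifolds, $E$ is smooth and Nakano semipositive, and $F$ is $k$-positive. We extend it to singular, locally Nakano semipositive metrics on $E$, with no approximation hypothesis. The base may be singular and non-Kähler, and $F$ need only be $k$-semipositive and positive on a single $k$-plane. The main tool is a Bochner–Kodaira inequality for singular metrics on vector bundles. It also shows that local and global singular Nakano positivity coincide.

## 1. Introduction

### Terminology

A *$k$-plane* in a complex manifold $Y$ is a $k$-dimensional subspace $W\subset T_yY$. A Hermitian form on $T_Y\otimes F$ is *(semi)positive on $W$* if it is positive (semi)definite on $W\otimes F_y$. For $k\le\dim Y$, Demailly's $k$-positivity means positivity on every $k$-plane. On a complex space, smooth or continuous objects are those that extend as such under local embeddings.

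A *singular metric* $h$ on a holomorphic vector bundle $E$ is a measurable Hermitian metric that is finite almost everywhere and locally bounded below by a smooth metric. We write $\mathcal E(h)$ for the sheaf of locally $L^2$ holomorphic sections.

We use the definition of positivity from [DNWZ, I, IM]. Let $\theta$ be a continuous real $(1,1)$-form on an $n$-dimensional manifold. Consider the following data:

- a Stein open set $\Omega$ on which $E$ is trivial, with a Kähler form $\omega$;
- a smooth function $\psi$ on $\Omega$ with $\theta+i\partial\bar\partial\psi>0$;
- a $\bar\partial$-closed $(n,q)$-form $g\in L^2(\Omega,he^{-\psi})$, with $q\ge1$.

The metric $h$ is *globally $\theta$-Nakano positive* if, for all such data, there is a solution of $\bar\partial u=g$ with
$$\int_\Omega|u|_h^2e^{-\psi}dV_\omega\le\int_\Omega\big\langle[\theta+i\partial\bar\partial\psi,\Lambda_\omega]^{-1}g,g\big\rangle_he^{-\psi}dV_\omega ,\tag{1.1}$$
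provided the right side is finite. It is *locally $\theta$-Nakano positive* if this holds in a neighbourhood of each point.

Examples are smooth metrics with $i\Theta_h\ge_{\rm Nak}\theta\otimes{\rm Id}$, and line bundle metrics with $i\Theta_h\ge\theta$ as currents. For $\theta=0$, another is $h\otimes\det h$ for any Griffiths semipositive singular metric $h$ [I].

### Previous results

Let $f:X\to Y$ be a surjection of compact Kähler manifolds, $m=\dim Y$, and let $E$ be smooth and Nakano semipositive. Following Kollár [K], Ohsawa [O] and Matsumura [M], Zhao [Z] proved
$$H^p(Y,R^qf_*(K_X\otimes E)\otimes F)=0$$
for $p\ge1$ and $F$ $k$-positive with $k\ge\min(m-p+1,\operatorname{rk}F)$. This amounts to assuming that $F$ is positive on every $(m-p+1)$-plane.

*Singular metrics on line bundles.* Kollár-type vanishing is due to Fujino–Matsumura [FM] and, under the hypothesis $i\Theta_h\ge f^*\omega_Y$, to Qing–Zhou (see [MQZ, §1]). Meng–Qing–Zhou [MQZ] replaced $\omega_Y$ by a semipositive form or a closed positive current. Singular Nakano semipositivity of the direct images was proved in [IMW] for $q=0$ and by Qing–Zhou–Zhu [QZZ] for all $q$. Watanabe [W2] treats analytic singularities.

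*Singular metrics in higher rank.* The results I know of need additional hypotheses.

- For $f={\rm id}$, vanishing is known on projective manifolds [I], in the presence of a singular positive line bundle [W1], and for metrics with suitable global approximations [IM].
- Shentu–Zhao [SZ] prove Kollár's theorems for metrics that are smooth on a Zariski open set.
- Liu–Liu–Yang–Zhou [LLYZ] prove injectivity and vanishing under a stronger notion of Nakano positivity.

### New results

**Theorem A.** *Let $f:X\to Y$ be a proper holomorphic surjection from a connected manifold onto a reduced complex space of dimension $m$. Let $\theta$ be a continuous real $(1,1)$-form on $Y$, and let $(E,h)$ be locally $f^*\theta$-Nakano positive. Let $F$ be a holomorphic vector bundle on $Y$ with a smooth metric, and let $1\le k\le m$. Assume that*
$$\Theta=i\Theta_F+\theta\otimes{\rm Id}_F$$
*is semipositive on every $k$-plane of $Y_{\rm reg}$, and that one of the following holds.*

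1. *$X$ is compact and bimeromorphic to a Kähler manifold, and $\Theta$ is positive on at least one $k$-plane.*
2. *$X$ is Kähler, $Y$ is a weakly pseudoconvex Kähler manifold, and at each point $\Theta$ is positive on some $k$-plane.*

*Then*
$$H^p\big(Y,R^qf_*(K_X\otimes\mathcal E(h))\otimes F\big)=0\qquad\text{for all }p>m-k,\ q\ge0.$$

Zhao's theorem is the case where $\theta=0$, $h$ is smooth, $X$ and $Y$ are compact Kähler manifolds, and $\Theta$ is positive on all $k$-planes. For trivial $F$, Theorem A extends to singular metrics of any rank the compact cases of the Qing–Zhou theorem and of the Girbau-type theorem of [MQZ]. It does not contain the result of [MQZ] on the numerical dimension of currents.

The range of $p$ is sharp. Take $f={\rm id}$, $E$ trivial, $Y=\mathbb P^k\times T$ with $T$ a torus of dimension $m-k$, and $F$ the pullback of $\mathcal O(k+1)$. Then $H^{m-k}(Y,K_Y\otimes F)\ne0$.

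The proof gives two further results.

**Theorem B.** *If $h$ is locally $\theta$-Nakano positive, then (1.1) holds on every open set $\Omega$ that admits a complete Kähler metric. In particular, local and global $\theta$-Nakano positivity are equivalent.*

The question of comparing the two notions was raised by Inayama [I].

**Theorem C.** *Let $f:X\to Y$ be a proper holomorphic surjection from a connected Kähler $n$-fold $(X,\omega)$ onto a reduced space of dimension $m$. Let $(E,h)$ be locally $f^*\theta$-Nakano positive.*

1. *The sheaf $R^qf_*(K_X\otimes\mathcal E(h))$ is torsion-free and vanishes for $q>n-m$. Multiplication by $\omega^q$ is a split surjection onto it from $f_*(\Omega_X^{n-q}\otimes\mathcal E(h))$.*
2. *If $Y$ is smooth, the Hodge metric on $R^qf_*(K_{X/Y}\otimes\mathcal E(h))$ is globally $\theta$-Nakano positive on a dense Zariski open set. Its $L^2$ Dolbeault complex of $(m,\bullet)$-forms is a fine resolution of $R^qf_*(K_X\otimes\mathcal E(h))$ on all of $Y$.*

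When $Y$ is a point, (1) extends the hard Lefschetz theorem of [DPS] to higher rank.

The main difficulty is that we have no smooth Nakano semipositive approximations of $h$ on $E$. Instead we approximate $(E,h)$ locally by smooth Nakano semipositive bundles of *infinite* rank, namely Bergman spaces with Gaussian weights. Their curvature is computed as in Berndtsson [B].

## 2. Positive $L^2$-sheaves

We use a class of sheaves that contains both $\mathcal E(h)$ and its higher direct images. Let $X$ be a manifold of dimension $n$.

**Definition 2.1.** An *$L^2$-sheaf* is a pair $(\mathcal S,h)$, with $\mathcal S$ coherent and torsion-free, together with a nowhere dense analytic set $Z\subset X$ such that:

- **(S1)** on $X\setminus Z$, the sheaf $\mathcal S$ is locally free and $h$ is a singular metric on it;
- **(S2)** for each open $U$, a section $s\in\mathcal S(U\setminus Z)$ extends to $U$ if and only if $|s|_h^2\in L^1_{\rm loc}(U)$.

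Coordinate balls $B$ are always relatively compact in their charts, and their coordinate is denoted by $\zeta$. Put
$$V=\mathcal S(B)\cap L^2(B,h),\qquad \gamma_\nu(\zeta)=(\nu/\pi)^ne^{-\nu|\zeta|^2},$$
$$\|u\|_{\nu,z}^2=\int_B|u|_h^2\,\gamma_\nu(\zeta-z)\,d\lambda(\zeta).$$
By (S1) and (S2), $V$ is a Hilbert space. It generates $\mathcal S|_B$, by Cartan's Theorem A on a larger ball. Consider the condition
$$\inf_{s\in V}\Big\|\sum_j\bar\zeta_js_j-s\Big\|_{\nu,z}^2\le\frac1\nu\sum_j\|s_j\|_{\nu,z}^2\qquad(\nu>0,\ z\in B,\ s_1,\dots,s_n\in V).\tag{N}$$

**Definition 2.2.** An $L^2$-sheaf is *$\theta$-positive* if the following holds. Whenever $\psi$ is smooth near $x$ and $\theta+i\partial\bar\partial\psi>0$ at $x$, the metric $he^{-\psi}$ satisfies (N) on arbitrarily small coordinate balls centred at $x$.

**Lemma 2.3.** *If $(E,h)$ is locally $\theta$-Nakano positive, then $(\mathcal E(h),h)$ is a $\theta$-positive $L^2$-sheaf, and $\mathcal E(h)=\mathcal O(E)$ outside a nowhere dense analytic set.*

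*Proof.* Coherence follows by Nadel's argument, as in [I]. On a small ball, the $L^2$ holomorphic sections generate a coherent sheaf $\mathcal F\subset\mathcal E(h)$. Given $s\in\mathcal E(h)_x$, take a cutoff $\chi$ equal to $1$ near $x$. Solve $\bar\partial u=s\bar\partial\chi$ with the weights $C|\zeta|^2+(n+j)\log(|\zeta-x|^2+\delta)$, and let $\delta\to0$. Then $\chi s-u$ is an $L^2$ holomorphic section that agrees with $s$ to order $j$ at $x$. Krull's intersection theorem gives $s\in\mathcal F_x$.

Suppose $\mathcal E(h)$ has smaller rank than $E$. Then locally some nonzero holomorphic section $\xi$ of $E^*$ annihilates it. We show by induction on $q$ that $\xi$ annihilates all locally defined closed $L^2$ forms of type $(n,q)$. The case $q=0$ is the assumption.

Let $u$ have type $(n,q)$ with $u,\bar\partial u\in L^2$. Apply (1.1) on $B(x,\varepsilon)$ with weight $|\zeta-x|^2/\varepsilon^2$. It writes $u$ as a closed form plus a form of norm at most $C\varepsilon\|\bar\partial u\|_{B(x,\varepsilon)}$. By the induction hypothesis,
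$$\|\xi(u)\|_{B(x,\varepsilon)}\le C'\varepsilon\|\bar\partial u\|_{B(x,\varepsilon)}.$$
Lebesgue's differentiation theorem gives $\xi(u)=0$, hence $\xi(\bar\partial u)=0$. Closed forms of degree $q+1$ are locally exact, which completes the induction. For $q=n$ every form is closed, so $\xi=0$, a contradiction.

Take $Z=\operatorname{Supp}(\mathcal O(E)/\mathcal E(h))$. Then (S1) is clear, and (S2) is the $L^2$ Riemann extension theorem. For (N), apply (1.1) with the Euclidean metric and weight $\psi+\nu|\zeta-z|^2$ to $g=\bar\partial(\sum\bar\zeta_js_j\,d\zeta)$, where $d\zeta=d\zeta_1\wedge\dots\wedge d\zeta_n$. ∎

### Operators

Fix an $L^2$-sheaf $(\mathcal S,h)$, a Kähler form $\omega$, and a holomorphic bundle $F$ on $X$ with a smooth metric. Forms take values in $\mathcal S\otimes F$. The operator $\bar\partial$ is taken in the sense of distributions on $X\setminus Z$, while $L^2_{\rm loc}$ always refers to $X$. Let $\mathcal D^q$ be the sheaf of $(n,q)$-forms with $u,\bar\partial u\in L^2_{\rm loc}$.

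For $\mathcal S=\mathcal E(h)$ this is the usual $\bar\partial$ on $X$. Indeed, an equation $\bar\partial u=g$ between forms with $L^2_{\rm loc}$ coefficients extends across analytic sets [D, VIII.7.3].

A *test form* is a finite sum of forms $\alpha\otimes s$, where $s\in\mathcal S(U)$ and $\alpha$ is a smooth $F$-valued form with compact support in the open set $U$. Its support may meet $Z$. Test forms are dense in $L^2$, since a form orthogonal to all of them vanishes almost everywhere off $Z$.

For $u,w\in L^2_{\rm loc}$, write $\vartheta u=w$ if $(u,\bar\partial\phi)=(w,\phi)$ for all test forms $\phi$. This is a local condition. For a smooth function $\chi$, let $\iota_\chi$ be the pointwise adjoint of $\bar\partial\chi\wedge\cdot$. Then
$$\vartheta(\bar\chi u)=\bar\chi\,\vartheta u-\iota_\chi u.\tag{2.1}$$
In particular, multiplying the metric by $e^{-\psi}$ replaces $\vartheta$ by $\vartheta+\iota_\psi$.

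Put $\Theta=i\Theta_F+\theta\otimes{\rm Id}$ and $A=[\Theta,\Lambda_\omega]$, acting trivially on the factor $\mathcal S$. In coordinates orthonormal at a point, for $u=\sum u_J\,d\zeta\wedge d\bar\zeta_J$, we have [D, VII §7]
$$\langle Au,u\rangle=\sum_{|K|=q-1}\Theta(u^K,u^K),\qquad u^K=\sum_{j\notin K}\frac{\partial}{\partial\zeta_j}\otimes u_{jK}.\tag{2.2}$$
For the form $i\partial\bar\chi\wedge\bar\partial\chi$ in place of $\Theta$, this expression equals $|\iota_\chi u|^2$.

## 3. The Bochner–Kodaira inequality

Call a compactly supported $u\in\mathcal D^q(X)$ *approximable* if there are test forms $\phi_j$ with $\phi_j\to u$ and $\bar\partial\phi_j\to\bar\partial u$ in $L^2$. Using a cutoff, we may take them supported in any neighbourhood of $\operatorname{supp}u$. Call $u$ *regular* if, in addition, $\vartheta u\in L^2$. Both properties are preserved by multiplication by smooth functions.

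Let $*$ be the complex linear Hodge star, so that $*u$ has type $(n-q,0)$.

**Theorem 3.1.** *Let $(\mathcal S,h)$ be $\theta$-positive, and let $u\in\mathcal D^q(X)$ have compact support.*

**(a)** *The form $u$ is approximable.*

**(b)** *If $\vartheta u\in L^2$, then $\bar\partial{*u}\in L^2$ and*
$$\|\bar\partial{*u}\|^2+(Au,u)\le\|\bar\partial u\|^2+\|\vartheta u\|^2.\tag{3.1}$$

### 3.1. The local inequality for regular forms

**Proposition 3.2.** *Suppose (N) holds on $B$ and $F$ is trivial near $\overline B$. Then (b) holds, with $\theta=0$, for every regular $u$ supported in $B$.*

*Proof.* **Step 1: a smooth Hilbert bundle.** Let $\mathbb V_\nu$ be the trivial bundle $B\times V$ with the norm $\|\cdot\|_{\nu,z}$ over $z$. Relative to the fixed norm of $V$, this metric is given by a positive invertible operator that depends smoothly on $z\in\overline B$ in operator norm. Let $P_z:L^2(B,h)\to V$ be the orthogonal projection for $\|\cdot\|_{\nu,z}$.

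Differentiating under the integral gives the Chern connection on constant sections:
$$D_js=\nu P_z\big((\bar\zeta_j-\bar z_j)s\big).$$
The curvature $R$ is determined by
$$\partial_j\bar\partial_l(s,t)_{\nu,z}=(D_js,D_lt)_{\nu,z}-(R_{j\bar l}s,t)_{\nu,z}.$$
With $\eta=\sum(\bar\zeta_j-\bar z_j)s_j$, a second differentiation therefore gives
$$\sum_{j,l}(R_{j\bar l}s_j,s_l)_{\nu,z}=\nu\sum_j\|s_j\|_{\nu,z}^2-\nu^2\|\eta-P_z\eta\|_{\nu,z}^2 .$$
This is nonnegative by (N). Thus $\mathbb V_\nu$ is Nakano semipositive.

Let $\vartheta_\nu$ be the formal adjoint of $\bar\partial$ on $\mathbb V_\nu\otimes F$. The Bochner–Kodaira–Nakano identity [D, VII §1] is a local computation that does not use finiteness of the rank. Since $D'^*=-*\bar\partial*$, it gives
$$\|\bar\partial{*U}\|^2+(AU,U)\le\|\bar\partial U\|^2+\|\vartheta_\nu U\|^2\tag{3.2}$$
for smooth compactly supported $(n,q)$-forms $U$ with values in $\mathbb V_\nu\otimes F$.

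The principal parts of these operators are finite matrices of scalar functions, and their zeroth-order parts are bounded. So Friedrichs' lemma extends (3.2) to all compactly supported $U$ with $U,\bar\partial U,\vartheta_\nu U\in L^2$.

**Step 2: comparison maps.** Define
$$J_\nu:L^2(B,h)\to L^2(B,\mathbb V_\nu),\qquad (J_\nu u)(z)=P_zu.$$
By Fubini's theorem, $J_\nu$ is a contraction. For a Lipschitz function $a$ we have $(J_\nu(au)-aJ_\nu u)(z)=P_z((a-a(z))u)$. Hence
$$\|J_\nu a-aJ_\nu\|\le\operatorname{Lip}(a)\sqrt{n/\nu}.\tag{3.3}$$
For $s\in V$ and $a\in C_c^\infty(B)$, the definition gives
$$J_\nu s=1\otimes s,\qquad J_\nu^*(a\otimes s)=(a*\gamma_\nu)\,s.\tag{3.4}$$
It follows that $J_\nu^*J_\nu(as)\to as$. By density, $J_\nu^*J_\nu\to{\rm Id}$ strongly.

Write $U_\nu\rightsquigarrow u$ if $\|U_\nu-J_\nu u\|\to0$. By the above, this implies $J_\nu^*U_\nu\to u$, and inner products converge along such sequences. By (3.3), the relation is preserved by multiplication by functions smooth on $\overline B$.

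Apply $J_\nu$ and $J_\nu^*$ to forms coefficientwise, using the coordinates and a holomorphic frame of $F$. Let $(\cdot,\cdot)_0$ be the coefficientwise inner product. The true inner product is $(M\cdot,\cdot)_0$, where $M$ is a positive definite matrix of functions smooth on $\overline B$. The matrix $M$ is the same for $\mathcal S$ and for $\mathbb V_\nu$.

For compactly supported $\Phi$ with $\Phi,\bar\partial\Phi\in L^2$, we have
$$\bar\partial J_\nu^*\Phi=J_\nu^*\bar\partial\Phi.\tag{3.5}$$
For finite sums $\sum\alpha\otimes s$ with $\alpha$ smooth, this follows from (3.4). Such sums are dense in the graph norm: mollify, then truncate in an orthonormal basis of $V$.

**Step 3: simultaneous approximation.** Every test form on $B$ can be written as $\sum\alpha\otimes s$ with $s\in V$. Read the same expression as a $\mathbb V_\nu\otimes F$-valued form. Since $u$ is approximable, (3.3), (3.4) and a diagonal argument give forms $a_\nu$ with
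$$a_\nu\rightsquigarrow u,\qquad\bar\partial a_\nu\rightsquigarrow\bar\partial u.$$

Next put $b_\nu=M^{-1}J_\nu Mu$, so that $b_\nu\rightsquigarrow u$. Let $\Phi=\sum\alpha\otimes s$ be smooth with compact support. Then $J_\nu^*\Phi$ agrees with a test form near $\operatorname{supp}u$, and so
$$(b_\nu,\bar\partial\Phi)=(u,\bar\partial J_\nu^*\Phi)=(\vartheta u,J_\nu^*\Phi)=(M^{-1}J_\nu M\vartheta u,\Phi).$$
Hence $\vartheta_\nu b_\nu=M^{-1}J_\nu M\vartheta u\rightsquigarrow\vartheta u$.

Let $\Pi_\nu$ be the orthogonal projection, for the true inner product, onto the $\bar\partial$-closed $L^2$ forms on $B$. Set
$$c_\nu=a_\nu+\Pi_\nu(b_\nu-a_\nu).$$
Then $c_\nu\rightsquigarrow u$ and $\bar\partial c_\nu=\bar\partial a_\nu$. Also $c_\nu-b_\nu$ is orthogonal to all closed forms, so $\vartheta_\nu c_\nu=\vartheta_\nu b_\nu$.

Choose a real $\chi\in C_c^\infty(B)$ equal to $1$ near $\operatorname{supp}u$, and put $U_\nu=\chi c_\nu$. We obtain
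$$U_\nu\rightsquigarrow u,\qquad\bar\partial U_\nu\rightsquigarrow\bar\partial u,\qquad\vartheta_\nu U_\nu\rightsquigarrow\vartheta u.$$

**Step 4: the limit.** By (3.2), the forms $G_\nu=\bar\partial{*U_\nu}$ satisfy
$$\limsup\|G_\nu\|^2\le\|\bar\partial u\|^2+\|\vartheta u\|^2-(Au,u).$$
We have $J_\nu^*(*U_\nu)\to *u$, and $\bar\partial J_\nu^*(*U_\nu)=J_\nu^*G_\nu$ by (3.5). The adjoint of (3.3), applied to the entries of $M^{1/2}$, gives $\|J_\nu^*G_\nu\|\le\|G_\nu\|+o(1)$. A weak limit of $J_\nu^*G_\nu$ therefore equals $\bar\partial{*u}$ and satisfies the required bound. ∎

### 3.2. Proof of Theorem 3.1(a)

The assertion is local and is unchanged by smooth weights. So we may assume that (N) holds on $B$, that $F$ is the trivial line bundle, and that $\operatorname{supp}u\subset B$.

**Lemma 3.3.** *Let $B'\Subset B\setminus Z$ be a ball on which some elements of $V$ form a frame of $\mathcal S$. In this frame, $-\log\det h$ agrees almost everywhere with a plurisubharmonic (psh) function.*

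*Proof.* Evaluation $s\mapsto s(z)$ makes $\mathcal S|_{B'}$ a quotient of $\mathbb V_\nu$. The quotient metric $h_\nu$ is smooth and Griffiths semipositive, so $-\log\det h_\nu$ is psh. Using the frame elements as lifts gives $h_\nu\le(1_Bh)*\gamma_\nu$.

Let $\xi$ be a constant covector and let $B(z,\delta)\Subset B'$. Put $\kappa_\nu=\int_{|\zeta|<\delta}\gamma_\nu\,d\lambda$, which tends to $1$. The mean value property for $\xi(s)$, $s\in V$, and the Cauchy–Schwarz inequality give
$$|\xi|^2_{h_\nu^*(z)}\le \kappa_\nu^{-2}\int_{B(z,\delta)}|\xi|^2_{h^*}\,\gamma_\nu(\zeta-z)\,d\lambda(\zeta).$$
Hence $-\log\det h_\nu$ is locally uniformly bounded above as $\nu\to\infty$. The two inequalities also show that $h_\nu\to h$ at the common Lebesgue points of $h$ and $h^*$. The $L^1_{\rm loc}$ compactness of psh functions finishes the proof. ∎

**Lemma 3.4.** *Let $w$ be regular with support in $B$, and let $\varphi\in L^1_{\rm loc}$ be psh near $\operatorname{supp}w$. There are smooth functions $\chi_l$ of one variable, each vanishing near $-\infty$, such that $w_l=\chi_l(\varphi)w\to w$ in $L^2$ and $\vartheta w_l\to\vartheta w$ weakly in $L^2$.*

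*Proof.* Subtract a constant so that $\varphi\le-e^2$ near $\operatorname{supp}w$. Put
$$\rho=\log\log(-\varphi),\qquad\psi=1/\log(-\varphi)\in[0,\tfrac12].$$
First suppose $\varphi$ is smooth. Differentiation gives $i\partial\bar\partial\psi\ge i\partial\rho\wedge\bar\partial\rho$ and $\bar\partial\psi=-\psi\,\bar\partial\rho$. Proposition 3.2, with the metric $e^{-\psi}$ on $F$, yields
$$\int|\iota_\rho w|^2e^{-\psi}\le\int\Big(|\bar\partial w|^2+2|\vartheta w|^2+\tfrac12|\iota_\rho w|^2\Big)e^{-\psi}.$$
Thus
$$\|\iota_\rho w\|^2\le8\big(\|\bar\partial w\|^2+\|\vartheta w\|^2\big).\tag{3.6}$$

For general $\varphi$, fix a smooth $\tau:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set $w_l=\tau(\rho-l)w$.

Take smooth psh functions $\varphi_j\downarrow\varphi$ by convolution, with corresponding functions $\rho_j$. By (2.1) and (3.6), the forms $\vartheta(\tau(\rho_j-l)w)$ are bounded in $L^2$ independently of $j$ and $l$. Letting $j\to\infty$ shows that $\vartheta w_l$ exists and is bounded independently of $l$. Finally $w_l\to w$ by dominated convergence, and pairing with test forms gives the weak convergence. ∎

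**Lemma 3.5.** *If $u\in\mathcal D^q(B)$ and $w$ is a regular $(n,q+1)$-form supported in $B$, then $(\bar\partial u,w)=(u,\vartheta w)$.*

*Proof.* Choose a holomorphic function $a\not\equiv0$ on $B$ that vanishes on $Z$. Apply Lemma 3.4 to $\varphi=\log|a|$. The functions $\chi_l(\varphi)$ are smooth and vanish near $Z$, so the forms $w_l$ are again regular. Using a partition of unity, we may therefore assume that $w$ is supported in a ball $B'$ as in Lemma 3.3.

Apply Lemma 3.4 again, now to the psh representative of $-\log\det h$. On $\operatorname{supp}w_l$ this function is bounded below, by upper semicontinuity. Since $h$ is also bounded below, $h$ is essentially bounded on $\operatorname{supp}w_l$. This set contains $\operatorname{supp}\vartheta w_l$.

The mollifications $u_\varepsilon$ of $u$ agree with test forms near this set, so $(\bar\partial u_\varepsilon,w_l)=(u_\varepsilon,\vartheta w_l)$. Moreover $u_\varepsilon\to u$ and $\bar\partial u_\varepsilon\to\bar\partial u$ in unweighted $L^2_{\rm loc}(B')$. Let $\varepsilon\to0$, and then $l\to\infty$. ∎

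To prove (a), let $T$ be the closure in $L^2(B)$ of $\bar\partial$ acting on test forms. Its adjoint is $\vartheta$. Let $\Pi$ be the orthogonal projection onto $\ker T$ in degree $q+1$.

Given $w\in\operatorname{Dom}T^*$ of degree $q+1$, choose test forms $\phi_j\to w$ in $L^2$, and put $w_j=\phi_j+\Pi(w-\phi_j)$. Then $w_j\in\operatorname{Dom}T$ and $w_j\to w$. Since $w_j-w\perp\ker T$, we have $\vartheta w_j=\vartheta w$.

Let $\chi\in C_c^\infty(B)$ equal $1$ near $\operatorname{supp}u$. The form $\chi w_j$ is regular, so Lemma 3.5 gives $(\bar\partial u,w_j)=(u,\vartheta w)$. In the limit, $(\bar\partial u,w)=(u,T^*w)$. Hence $u\in\operatorname{Dom}T^{**}=\operatorname{Dom}T$. ∎

### 3.3. Proof of Theorem 3.1(b)

Fix $\varepsilon>0$. Near each point choose a quadratic function $\psi$ with $0<\theta+i\partial\bar\partial\psi<\varepsilon\omega$, and a small ball on which $he^{-\psi}$ satisfies (N). Write
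$$h\otimes h_F=(he^{-\psi})\otimes(h_Fe^{\psi}).$$
By (a) and Proposition 3.2, inequality (3.1) holds for forms supported in this ball, with $A$ replaced by $A-q\varepsilon$.

We patch by the IMS localization formula. Choose finitely many real cutoffs $\chi_j$, supported in such balls, with $\sum\chi_j^2=1$ near $\operatorname{supp}u$. Add the inequalities for the forms $\chi_ju$. The cross terms vanish because $\sum\chi_j\,d\chi_j=0$. The remaining error terms on the two sides cancel, because
$$|\bar\partial\chi_j\wedge u|^2+|\iota_{\chi_j}u|^2=|\bar\partial\chi_j|^2|u|^2=|\bar\partial\chi_j\wedge *u|^2.$$
Now let $\varepsilon\to0$. ∎

We record two consequences. By (a),
$$(\bar\partial u,w)=(u,\vartheta w)\tag{3.7}$$
whenever $u\in\mathcal D^q(X)$ and $w$ has compact support with $w,\vartheta w\in L^2$.

If $\omega$ is complete and $A\ge0$, then (3.1) holds for all $u$ with $u,\bar\partial u,\vartheta u\in L^2$. This follows from Fatou's lemma, using exhausting cutoffs whose gradients tend uniformly to zero.

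## 4. Estimates and vanishing for positive $L^2$-sheaves

In this section $(\mathcal S,h)$ is $\theta$-positive and $\Theta=i\Theta_F+\theta\otimes{\rm Id}$. If $\Theta$ is semipositive on all $k$-planes and $q>n-k$, then $A\ge0$ on $(n,q)$-forms. Indeed, each $u^K$ in (2.2) involves at most $n-q+1\le k$ directions.

When $A\ge0$, we write $\langle A^{-1}g,g\rangle$ for the least $c\in[0,\infty]$ such that $|\langle g,v\rangle|^2\le c\langle Av,v\rangle$ for all $v$.

**Proposition 4.1.** *Suppose $X$ admits a complete Kähler metric, and let $\omega$ be any Kähler form. Suppose $\Theta$ is semipositive on all $k$-planes, and let $q>n-k$. Let $g$ be a closed $L^2$ form of type $(n,q)$ with $C=\int\langle A^{-1}g,g\rangle dV_\omega<\infty$. Then $g=\bar\partial u$ for some $u$ with $\|u\|^2\le C$.*

*Proof.* First let $\omega$ be complete. The Hilbert adjoint $\bar\partial^*$ is a restriction of $\vartheta$. For $v\in\operatorname{Dom}\bar\partial^*$, let $v_1$ be its projection to $\ker\bar\partial$. By (3.1),
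$$|(g,v)|^2=|(g,v_1)|^2\le C(Av_1,v_1)\le C\|\bar\partial^*v_1\|^2=C\|\bar\partial^*v\|^2.$$
The Hahn–Banach theorem gives $u$.

In general, apply this to $\omega+\varepsilon\hat\omega$ with $\hat\omega$ complete Kähler. On $(n,\bullet)$-forms, both $|g|^2dV$ and $\langle A^{-1}g,g\rangle dV$ decrease pointwise when the metric increases [D, VIII.6.3]. A weak limit in $L^2_{\rm loc}$ of the solutions, as $\varepsilon\to0$, therefore has the required properties. ∎

**Proof of Theorem B.** Apply Lemma 2.3 and Proposition 4.1 on $\Omega$, with $k=n$ and $F$ the trivial line bundle with metric $e^{-\psi}$. ∎

**Corollary 4.2.** *For any $F$, the complex $\mathcal D^\bullet$ is a fine resolution of $K_X\otimes\mathcal S\otimes F$.*

*Proof.* The sheaves $\mathcal D^q$ are $C^\infty$-modules and do not depend on $\omega$ or on the metric of $F$. The kernel in degree zero is identified by (S2). Exactness in positive degrees follows from Proposition 4.1 on small balls, with the metric $e^{-C|\zeta|^2}{\rm Id}$ on $F$ and $C$ large. ∎

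**Proposition 4.3.** *Let $X$ be connected and Kähler, and let $\Theta$ be semipositive on all $k$-planes. Assume one of the following:*

- *$X$ is compact and $\Theta$ is positive on one $k$-plane;*
- *$X$ is weakly pseudoconvex and $\Theta$ is positive on some $k$-plane at every point.*

*Then $H^q(X,K_X\otimes\mathcal S\otimes F)=0$ for $q>n-k$.*

*Proof.* We first show that $A>0$ at any point where $\Theta$ is positive on a $k$-plane $W$. Choose orthonormal coordinates whose first $k$ directions span $W$.

Given $u\ne0$, choose $J$ with $u_J\ne0$ containing as many indices greater than $k$ as possible. Since $|J|=q>n-k$, it contains some $j\le k$. Put $K=J\setminus\{j\}$. By maximality, $u_{lK}=0$ for all $l>k$. So $u^K$ is nonzero and involves only directions in $W$. By (2.2), $\langle Au,u\rangle>0$.

Suppose $X$ is compact. By Corollary 4.2 and coherence, the $L^2$ cohomology is finite dimensional. Hence $\bar\partial$ has closed range, and every class has a representative $u$ with $\bar\partial u=\vartheta u=0$. By (3.1), $*u$ is holomorphic on $X\setminus Z$ and $(Au,u)=0$. So $u$ vanishes on the nonempty open set where $A>0$. Since $X\setminus Z$ is connected, $u=0$.

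In the second case, $A>0$ everywhere. Let $g\in\mathcal D^q(X)$ be closed, and let $\Phi$ be a smooth psh exhaustion. Multiply the metric of $F$ by $e^{-\chi(\Phi)}$ with $\chi$ convex and increasing. This only increases $A$. If $\chi$ grows fast enough, $g$ satisfies the hypotheses of Proposition 4.1, and so it is exact. ∎

## 5. Higher direct images

Let $f:X\to Y$ be a proper surjection from a connected Kähler $n$-fold $(X,\omega)$ onto a reduced space of dimension $m$. Let $(\mathcal S,h)$ be an $f^*\theta$-positive $L^2$-sheaf. Write $X_U=f^{-1}(U)$, and identify functions on $Y$ with their pullbacks. We adapt Takegoshi's harmonic sheaves [T].

For an $(n-q,0)$-form $v$, put $Lv=\omega^q\wedge v/q!$. The map $L$ is a pointwise isometry onto the $(n,q)$-forms, and $*Lv$ is a constant multiple of $v$. Moreover, $\langle\beta,Lv\rangle dV_\omega$ is a constant multiple of the sesquilinear wedge product $\{\beta,v\}_h$. Consequently:

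- the condition $\vartheta Lv=0$ does not depend on $\omega$;
- $\iota_\chi Lv=0$ if and only if $\partial\bar\chi\wedge v=0$.

Let $\mathcal H^q(U)$ be the space of $v\in H^0(X_U,\Omega_X^{n-q}\otimes\mathcal S)$ such that $\vartheta Lv=0$ and $dt\wedge v=0$ for every local holomorphic function $t$ on $U$. By (2.1), such a form satisfies
$$\vartheta(\chi Lv)=0\qquad\text{for every smooth function }\chi\text{ on }U.\tag{5.1}$$
In particular, $\mathcal H^q$ is a sheaf of $\mathcal O_Y$-modules.

**Proposition 5.1.** *The map $v\mapsto[Lv]$ is an isomorphism from $\mathcal H^q$ onto $\mathcal G=R^qf_*(K_X\otimes\mathcal S)$. Hence $\mathcal G$ is torsion-free, and it vanishes for $q>n-m$.*

*Proof.* *Injectivity.* Suppose $Lv=\bar\partial\beta$ on $X_U$. By (3.7) and (5.1), $(Lv,\chi Lv)=0$ for every $\chi\in C_c^\infty(U)$. Hence $v=0$.

*Surjectivity.* Fix $y\in Y$ and a local embedding $t=(t_1,\dots,t_N)$ with $t(y)=0$. Represent a given element of $\mathcal G_y$ by a closed form $g\in\mathcal D^q$ near $\overline{X_U}$, where $U=\{|t|<\varepsilon\}$ is Stein. The form
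$$\omega'=\omega-i\partial\bar\partial\log(\varepsilon^2-|t|^2)$$
is a complete Kähler form on $X_U$. Since $\omega'\ge\omega$, the form $g$ is $L^2$ for $\omega'$.

Use the weight $e^{-C|t|^2}$, with $C$ so large that $\Theta\ge i\sum dt_j\wedge d\bar t_j$. Decompose $g=u+g'$, with $u$ harmonic and $g'$ in the closure of the range of $\bar\partial$. Write $u=\omega'^q\wedge v/q!$.

By (3.1), $\bar\partial v=0$ and $dt_j\wedge v=0$ for all $j$. By (S2), $v$ is a section of $\Omega_X^{n-q}\otimes\mathcal S$. The equations $dt_j\wedge v=0$ show that the weight does not affect $\vartheta u$, and that $(\omega'-\omega)\wedge v=0$. Thus $v\in\mathcal H^q(U)$ and $u=Lv$.

It remains to show that $g'$ has zero germ in $\mathcal G_y$. Let $\mathcal Z$ be the Fréchet space of closed forms in $\mathcal D^q(X_U)$. By Grauert's coherence theorem and Cartan's Theorem B, the kernel of $\mathcal Z\to\mathcal G_y/\mathfrak m_y^j\mathcal G_y$ is
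$$\bar\partial\mathcal D^{q-1}(X_U)+\sum_{|\alpha|=j}t^\alpha\mathcal Z.$$
This subspace has finite codimension and is a continuous linear image of a Fréchet space. It is therefore closed. Since $g'$ is a limit of exact forms, its germ lies in $\bigcap_j\mathfrak m_y^j\mathcal G_y=0$.

Finally, $\mathcal H^q$ is a subsheaf of the torsion-free sheaf $f_*(\Omega_X^{n-q}\otimes\mathcal S)$. Where $f$ is a submersion, its sections are divisible by the pullback of a nonvanishing $m$-form. So they vanish if $n-q<m$. ∎

Now suppose that $Y$ is smooth and $\mathcal S=\mathcal E(h)$ is as in Lemma 2.3. Put
$$\mathcal R^q=R^qf_*(K_{X/Y}\otimes\mathcal E(h))=\mathcal H^q\otimes K_Y^{-1}.$$
In coordinates $t$, put $dt=dt_1\wedge\dots\wedge dt_m$ and write sections of $\mathcal R^q$ as $\sigma=v\otimes(dt)^{-1}$. Define the *Hodge metric* $H$ by the identity of measures
$$f_*\big(\langle v,v'\rangle\,dV_\omega\big)=\langle\sigma,\sigma'\rangle_H\;i^{m^2}dt\wedge d\bar t.\tag{5.2}$$
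The left side is absolutely continuous, by Fubini's theorem on the set where $f$ is a submersion. The definition does not depend on the coordinates. For smooth $h$ this is, up to a constant, the metric of Mourougane–Takayama [MT].

**Proposition 5.2.** *The pair $(\mathcal R^q,H)$ is a $\theta$-positive $L^2$-sheaf on $Y$.*

*Proof.* *Condition (S1).* Put $\mathcal V=\Omega_X^{n-q}\otimes E$. Let $Z_Y$ consist of the critical values of $f$ and of the points where one of the coherent sheaves $\mathcal H^q$, $f_*\mathcal V/\mathcal H^q$, $R^jf_*\mathcal V$ $(j\ge0)$ is not locally free. It is a nowhere dense analytic set.

Off $Z_Y$, the sheaf $\mathcal V$ is flat over $Y$ and all its direct images are locally free, so they commute with base change [BS, III §3]. Thus the fibre of $\mathcal H^q$ at $y\notin Z_Y$ injects into $H^0(X_y,\mathcal V|_{X_y})$. Replacing $h$ in (5.2) by a smooth metric $h_0\le h$ therefore gives a smooth positive definite metric $H_0\le H$ off $Z_Y$.

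*Condition (S2).* Sections of $\mathcal R^q$ are locally $L^2$ because $f$ is proper. Conversely, let $v\in\mathcal H^q(U\setminus Z_Y)$ correspond to a section that is locally $L^2$ on $U$. Then $v$ is locally $L^2$ on $X_U$. So it extends to a section of $\Omega_X^{n-q}\otimes\mathcal E(h)$, which still satisfies $dt_j\wedge v=0$.

Take $\chi_l\in C_c^\infty(U\setminus Z_Y)$ with $0\le\chi_l\le1$ and $\chi_l\to1$ pointwise off $Z_Y$. By (5.1), $\vartheta(\chi_lLv)=0$ on $X_U$. In the limit, $\vartheta Lv=0$. Hence $v\in\mathcal H^q(U)$.

*Condition (N).* Let $B\subset Y$ be a coordinate ball with $\theta+i\partial\bar\partial\psi>0$ near $\overline B$. Let $v_1,\dots,v_m\in\mathcal H^q(B)$ be square integrable. Put
$$\Psi=\psi+\nu|t-z|^2,\qquad\beta=\sum_j\bar t_j\,Lv_j,$$
and use the weight $e^{-\Psi}$ on $X_B$. We have $\bar\partial\beta=\sum d\bar t_j\wedge Lv_j$ and $\langle A\phi,\phi\rangle\ge\nu\sum|\iota_{\bar t_j}\phi|^2$. The Cauchy–Schwarz inequality gives
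$$\langle A^{-1}\bar\partial\beta,\bar\partial\beta\rangle\le\nu^{-1}\sum_j|v_j|^2.$$
Since $X_B$ admits a complete Kähler metric, Proposition 4.1 yields a form $\alpha$ with
$$\bar\partial\alpha=\bar\partial\beta,\qquad\|\alpha\|_\Psi^2\le\nu^{-1}\sum_j\|v_j\|_\Psi^2.$$

As $B$ is Stein, Proposition 5.1 gives $\beta-\alpha=Lv+\bar\partial\eta$, with $v\in\mathcal H^q(B)$ and $\eta\in\mathcal D^{q-1}(X_B)$. Here $\eta=0$ if $q=0$. Put
$$w=L\Big(\sum_j\bar t_jv_j-v\Big)=\alpha+\bar\partial\eta.$$
For $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, equation (5.1) gives $\vartheta(\chi e^{-\Psi}w)=0$. By (3.7),
$$\int\chi|w|^2e^{-\Psi}dV_\omega=\int\chi\langle\alpha,w\rangle e^{-\Psi}dV_\omega.$$
Apply Cauchy–Schwarz and let $\chi\uparrow1$. We get
$$\Big\|\sum_j\bar t_jv_j-v\Big\|_\Psi^2\le\|\alpha\|_\Psi^2\le\nu^{-1}\sum_j\|v_j\|_\Psi^2.$$
In particular $v$ is square integrable. By (5.2), this is (N) for $He^{-\psi}$. ∎

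**Proof of Theorem C.** Part (1) follows from Lemma 2.3 and Proposition 5.1. For (2), apply Proposition 4.1 and Corollary 4.2 to the $\theta$-positive $L^2$-sheaf $(\mathcal R^q,H)$. The Zariski open set is $Y\setminus Z_Y$. ∎

## 6. Proof of Theorem A

In case (2), apply Proposition 4.3 on $Y$ to $(\mathcal R^q,H)$. The same argument proves case (1) when $X$ and $Y$ are compact Kähler manifolds. It remains to reduce case (1) to this situation.

**Lemma 6.1.** *Let $\pi:X'\to X$ be a proper modification of manifolds. If $h$ is locally $\theta_X$-Nakano positive, then $\pi^*h$ is locally $\pi^*\theta_X$-Nakano positive.*

*Proof.* On a small ball in $X'$, choose a holomorphic function $a\not\equiv0$ that vanishes on the exceptional locus. If $\Omega$ is a Stein open subset of this ball, then $\Omega\setminus\{a=0\}$ is Stein, and $\pi$ embeds it in $X$. Theorem B solves $\bar\partial u=g$ there with the estimate (1.1). Since $\pi^*h$ is locally bounded below, the equation extends to $\Omega$ by [D, VIII.7.3]. ∎

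By a theorem of Varouchas [V], a reduced compact space that is a holomorphic image of a compact Kähler manifold admits a modification which is a compact Kähler manifold. Apply this first to $Y$, obtaining $\mu:Y'\to Y$. Then apply it to the main component of $X\times_YY'$, which is bimeromorphic to $X$. We obtain a modification $\pi:X'\to X$ with $X'$ compact Kähler, and a surjection $f':X'\to Y'$ with $\mu f'=f\pi$.

Let $\mathcal E'=\mathcal E(\pi^*h)$. By Lemmas 6.1 and 2.3, it is a positive $L^2$-sheaf with respect to $\pi^*f^*\theta=f'^*\mu^*\theta$. Change of variables for $L^2$ holomorphic $n$-forms, and Proposition 5.1 applied to $\pi$, give
$$\pi_*(K_{X'}\otimes\mathcal E')=K_X\otimes\mathcal E(h),\qquad R^j\pi_*(K_{X'}\otimes\mathcal E')=0\quad(j>0).$$

By Proposition 5.2, $\mathcal R'=R^qf'_*(K_{X'/Y'}\otimes\mathcal E')$ is a $\mu^*\theta$-positive $L^2$-sheaf on $Y'$, for every $q$. Proposition 5.1 applied to $\mu$ gives $R^j\mu_*(K_{Y'}\otimes\mathcal R')=0$ for $j>0$. The Leray spectral sequences of $f\pi=\mu f'$ now yield
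$$R^qf_*(K_X\otimes\mathcal E(h))\cong\mu_*(K_{Y'}\otimes\mathcal R').$$
By the projection formula and the Leray spectral sequence of $\mu$,
$$H^p\big(Y,R^qf_*(K_X\otimes\mathcal E(h))\otimes F\big)\cong H^p\big(Y',K_{Y'}\otimes\mathcal R'\otimes\mu^*F\big).$$

The form $\mu^*\Theta$ is semipositive on all $k$-planes over a dense open set, hence everywhere by continuity. Positivity on a $k$-plane is an open condition, so $\Theta$ is positive on a $k$-plane at some point over which $\mu$ is an isomorphism. By Proposition 4.3, the right side vanishes for $p>m-k$. ∎

## References

[B] B. Berndtsson, *Curvature of vector bundles associated to holomorphic fibrations*, Ann. of Math. 169 (2009).

[BS] C. Bănică, O. Stănăşilă, *Algebraic methods in the global theory of complex spaces*, Wiley, 1976.

[D] J.-P. Demailly, *Complex analytic and differential geometry*, online book, 2012.

[DNWZ] F. Deng, J. Ning, Z. Wang, X. Zhou, *Positivity of holomorphic vector bundles in terms of $L^p$-estimates for $\bar\partial$*, Math. Ann. 385 (2023).

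[DPS] J.-P. Demailly, T. Peternell, M. Schneider, *Pseudo-effective line bundles on compact Kähler manifolds*, Internat. J. Math. 12 (2001).

[FM] O. Fujino, S. Matsumura, *Injectivity theorem for pseudo-effective line bundles and its applications*, arXiv:1605.02284.

[I] T. Inayama, *Nakano positivity of singular Hermitian metrics and vanishing theorems of Demailly–Nadel–Nakano type*, arXiv:2004.05798.

[IM] T. Inayama, S. Matsumura, *Nakano positivity of singular Hermitian metrics: approximations and applications*, arXiv:2402.06883.

[IMW] T. Inayama, S. Matsumura, Y. Watanabe, *Singular Nakano positivity of direct image sheaves of adjoint bundles*, arXiv:2407.11412.

[K] J. Kollár, *Higher direct images of dualizing sheaves I*, Ann. of Math. 123 (1986).

[LLYZ] Y. Liu, Z. Liu, H. Yang, X. Zhou, *A Le Potier-type isomorphism twisted with multiplier submodule sheaves*.

[M] S. Matsumura, *A vanishing theorem of Kollár–Ohsawa type*, Math. Ann. 366 (2016).

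[MQZ] X. Meng, C. Qing, X. Zhou, *Vanishing theorems for pseudo-effective line bundles*, arXiv:2602.13821.

[MT] C. Mourougane, S. Takayama, *Hodge metrics and the curvature of higher direct images*, Ann. Sci. Éc. Norm. Supér. 41 (2008).

[O] T. Ohsawa, *Vanishing theorems on complete Kähler manifolds*, Publ. RIMS 20 (1984).

[QZZ] C. Qing, X. Zhou, L. Zhu, *Optimal $L^2$ extension of cohomology classes and positivity of higher direct images*, arXiv:2612.01993.

[SZ] J. Shentu, C. Zhao, *$L^2$-extension of adjoint bundles and Kollár's conjecture*, arXiv:2106.13407.

[T] K. Takegoshi, *Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper Kähler morphisms*, Math. Ann. 303 (1995).

[V] J. Varouchas, *Kähler spaces and proper open morphisms*, Math. Ann. 283 (1989).

[W1] Y. Watanabe, *Griffiths and Nakano positivity and Nakano–Nadel vanishing theorems for singular Hermitian metrics on complex spaces*, arXiv:2606.16275.

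[W2] Y. Watanabe, *Positivity of higher direct images for pseudo-effective line bundles*, arXiv:2611.40494.

[Z] C. Zhao, *An $L^2$ Dolbeault lemma on higher direct images and its application*, arXiv:2307.05883.
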